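# The girth threshold for strong fractional choice number two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhu proved that every bipartite 3-choice-critical graph is $(2m+1,m)$-choosable for all $m$, and so has strong fractional choice number 2. These graphs have cycle rank at most 3. We prove the same conclusion for every bipartite graph of cycle rank $r\ge2$ and girth at least $C\sqrt r\log r$. This bound is sharp up to the constant, including the logarithm. For planar graphs the threshold is $\Theta(\sqrt r)$. More generally, for every cycle rank and girth we determine, up to a constant factor, how many colours beyond $2m$ can be needed for $m$-fold list colouring. We also give a short proof of a strict extension of the Xu–Zhu theorem with no girth hypothesis.

## 1. Introduction

Graphs are finite and simple, and $\log$ means $\log_2$. Given lists $L(v)$ and demands $d(v)$, an *$(L,d)$-colouring* gives each vertex $v$ a $d(v)$-subset of $L(v)$, with disjoint sets on adjacent vertices. A graph is *$(a,m)$-choosable* if it has an $(L,m)$-colouring whenever all lists have size $a$. Let $ch_m(G)$ be the least such $a$.

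The *strong fractional choice number* $ch_f^s(G)$ is the infimum of the numbers $x$ such that $G$ is $(a,m)$-choosable whenever $a/m\ge x$. Put
$$\tau(G)=\sup_{m\ge1}\,\bigl(ch_m(G)-2m\bigr).$$
For a graph with an edge, the definitions give
$$ch_f^s(G)=2\iff\tau(G)\le1 .$$

The *cycle rank* of $G$ is $|E(G)|-|V(G)|$ plus the number of components. The *core* is obtained by repeatedly deleting vertices of degree 1. A *generalized theta graph* consists of internally disjoint paths joining two vertices.

### Previous results

Erdős, Rubin and Taylor [4] characterized the 2-choosable graphs, and Tuza and Voigt [13] proved that they satisfy $\tau\le0$. Voigt [14] determined the minimal graphs that are not 2-choosable, called *3-choice-critical*. The bipartite ones have cycle rank at most 3 and at most two vertices of degree at least 3.

Building on [10, 15], Xu and Zhu [16] proved that these bipartite graphs have $ch_f^s=2$. They remarked that characterizing all graphs with $ch_f^s=2$ seems difficult. I know of no later extension of their theorem. The recent work of Gu and Xu [5] answers a different question from [16], by showing that $ch_f^s$ can exceed the choice number.

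In the other direction, Li and Zhu [6] showed that no fixed girth forces $ch_f^s=2$, even for bipartite generalized theta graphs. Their examples have cycle rank exponential in the girth.

Spencer's theorem [12], applied to the lists, gives $\tau(G)=O(\sqrt{|V(G)|})$ for bipartite $G$. That bound does not improve with the girth.

### New results

**Theorem 1.** There are absolute constants $c_1,c_2>0$ such that the following hold for all integers $r\ge2$ and $g\ge4$.

(a) The maximum of $\tau(G)$ over bipartite graphs of cycle rank at most $r$ and girth at least $g$ lies between $\lceil c_1\Phi\rceil$ and $\lceil c_2\Phi\rceil$, where
$$\Phi=\sqrt r\,\min\Bigl\{1,\frac{\log r}{g}\Bigr\}.$$

(b) For planar bipartite graphs the same holds with $\Phi=\sqrt r/g$.

**Corollary 2.** The least girth that forces $ch_f^s(G)=2$, for graphs $G$ with an edge, has the following order.

| | cycle rank at most $r$ | at most $n$ vertices |
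|---|---|---|
| bipartite | $\Theta(\sqrt r\log r)$ | $\Theta(n^{1/3}\log n)$ |
| planar bipartite | $\Theta(\sqrt r)$ | $\Theta(n^{1/3})$ |

The constant $c_2$ is large, so we treat small cycle rank separately.

**Theorem 3.** Let $G$ be a connected bipartite graph of cycle rank at most 4 whose core has at most two vertices of degree at least 3. Then $G$ is $(2m+1,m)$-choosable for every $m$.

Theorem 3 contains the main theorem of [16]. It also covers all bipartite generalized theta graphs with four or five paths of arbitrary lengths. I do not claim that the number 4 is optimal, and the full characterization of $ch_f^s=2$ is not obtained here.

The main step for Theorem 1 is Proposition 8. It colours a spanning tree so that, at the ends of the remaining edges, the colouring is within $O(\sqrt r)$ colours of one induced by a single partition of the palette. Long paths then absorb the conflicts. The only substantial external results used are the partial colouring lemma of Lovett and Meka [8] and the Ramanujan graphs of [9].

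## 2. Templates and runs

A *template* assigns to each vertex $v$ a set $\sigma(v)\subseteq L(v)$ of arbitrary size. It is *proper* on a subgraph if adjacent vertices of that subgraph get disjoint sets.

The first lemma turns a template on a path into a colouring. It is a variant of the path lemmas in [2, 6, 10]. The sets $X_i$ in its proof are those of [10].

**Lemma 4.** Let $v_0\dots v_n$ be a path with $n\ge1$, lists $L_i$ and demands $d_i$. Suppose $|L_{i-1}|,|L_i|\ge d_{i-1}+d_i$ for $1\le i\le n$. Let $S$ be a $d_0$-subset of $L_0$, and let $\sigma_1,\dots,\sigma_n$ be a proper template on $v_1\dots v_n$. Then there is an $(L,d)$-colouring $\psi_0,\dots,\psi_n$ with $\psi_0=S$ and
$$|\psi_n\setminus\sigma_n|\le\max\Bigl\{0,\ d_n-|\sigma_n|,\ |S\cap\sigma_1|+\sum_{i=1}^n(d_i-|\sigma_i|)\Bigr\}.$$

*Proof.* Put $X_0=S$, $X_i=L_i\setminus X_{i-1}$ and $b_i=\sum_{j=0}^i(|X_j|-d_j)$. Since $b_0=0$ and $|X_{i-1}|+|X_i|\ge d_{i-1}+d_i$, every $b_i$ is nonnegative.

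Take a subset of $\sigma_n$ of size
$$\min\{d_n,\ |\sigma_n|,\ |\sigma_n\cap X_n|+b_{n-1}\}\tag{1}$$
with at most $b_{n-1}$ elements outside $X_n$. Since $|X_n|+b_{n-1}=d_n+b_n\ge d_n$, it extends to a $d_n$-set $\psi_n\subseteq L_n$ with $|\psi_n\setminus X_n|\le b_{n-1}$.

For $i=n-1,\dots,1$, choose a $d_i$-set $\psi_i\subseteq L_i\setminus\psi_{i+1}$ with as many elements of $X_i$ as possible. Inductively $|\psi_{i+1}\cap X_i|=|\psi_{i+1}\setminus X_{i+1}|\le b_i$, so
$$|\psi_i\setminus X_i|\le\max\{0,\ d_i-|X_i|+b_i\}=b_{i-1}.$$
In particular $\psi_1\subseteq X_1$, so $\psi_0=S$ completes a colouring.

It remains to bound the error. We have $\sigma_1\setminus X_1=S\cap\sigma_1$. Also $\sigma_{i+1}\setminus X_{i+1}\subseteq X_i\setminus\sigma_i$, and the latter set has size $|\sigma_i\setminus X_i|+|X_i|-|\sigma_i|$. Hence
$$|\sigma_n\setminus X_n|\le|S\cap\sigma_1|+b_{n-1}+\sum_{i=1}^{n-1}(d_i-|\sigma_i|).$$
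Since $|\psi_n\cap\sigma_n|$ is at least the quantity (1), the bound follows. ∎

Now fix a bipartition $(A,B)$, positive integers $p,q$, and lists of size $p+q$. Let $d=p$ on $A$ and $d=q$ on $B$. Every set $Y$ of colours defines a proper template
$$\sigma_Y(v)=L(v)\cap Y\quad(v\in A),\qquad \sigma_Y(v)=L(v)\setminus Y\quad(v\in B).$$
It also defines a vector $\xi$, indexed by colours, with $\xi_c=\mathbf 1_Y(c)-p/(p+q)$.

A *run* of a path $P$ is a pair $(c,I)$, where $I$ is a maximal subpath of $P$ all of whose lists contain $c$. The run is *outer* if $I$ contains an end of $P$, and *inner* otherwise. Put $\epsilon(I)=|I\cap A|-|I\cap B|\in\{-1,0,1\}$. The *gain* of the run under a template $\sigma$ is
$$|\{v\in I:c\in\sigma(v)\}|-\sum_{v\in I}\frac{d(v)}{p+q}.$$

The template $\sigma_Y$ uses $c$ on alternate vertices of $I$. To *flip* the run is to use $c$ on the other vertices of $I$ instead. The following facts are immediate.

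* **(R1)** The gains of the runs of $P$ sum to $\sum_{v\in P}(|\sigma(v)|-d(v))$.
* **(R2)** Under $\sigma_Y$, the gain of $(c,I)$ is $\epsilon(I)\xi_c$, which lies in $(-1,1)$.
* **(R3)** Flipping any set of runs keeps $\sigma_Y$ proper on $P$. A flip changes the gain of its run by at most 1, and raises a negative gain by exactly 1.

Define the linear form
$$f_P(\xi)=\sum_{(c,I)\text{ outer in }P}\epsilon(I)\,\xi_c .$$
Each colour has at most two outer runs, so the coefficients of $f_P$ lie in $[-2,2]$.

## 3. Proof of Theorem 3

We use the *couples* of Meng, Puleo and Zhu [10], and select them by rounding a vertex of a polytope, in the manner of Beck and Fiala [3].

**Lemma 5.** Let $x\in[0,1]^n$ have integer coordinate sum. Let $f_1,\dots,f_5$ be linear forms, each with all its coefficients in some set of three consecutive integers. Then some $y\in\{0,1\}^n$ has the same sum as $x$ and satisfies $f_i(y-x)<2$ for all $i$.

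*Proof.* Consider the polytope of points of $[0,1]^n$ at which the coordinate sum and $f_1,\dots,f_4$ take the same values as at $x$. Replace $x$ by a vertex of this polytope that minimizes $f_5$. This vertex has at most five non-integer coordinates, and we keep the integer ones fixed. So we may assume that $x\in(0,1)^n$ with $n\le5$. Let $h$ be its coordinate sum.

Replacing $(x,y,f_i)$ by $(\mathbf1-x,\mathbf1-y,-f_i)$ if necessary, assume $h\le n/2$. Adding multiples of the coordinate sum to the forms, assume all coefficients lie in $\{0,1,2\}$. Order the coordinates so that $x_1\ge\dots\ge x_n$.

The indicator $y$ of the first $h$ coordinates satisfies $f_i(y-x)\le2\sum_{j\le h}(1-x_j)$. This is less than 2 unless $h=2$ and $x_1+x_2\le1$. In that remaining case $n\in\{4,5\}$, any two coordinates sum to at most 1, and any three sum to at least 1.

Say that a form $f$ *rejects* a pair $I$ of indices if $f(\mathbf1_I)\ge f(x)+2$. We need a pair that no $f_i$ rejects. If $f$ rejects $I$, then $f\ne0$, so $f(x)>0$ and $f(\mathbf1_I)\ge3$.

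Call $f$ *special* if it rejects at least two pairs. A special form has at least three positive coefficients, one of them equal to 2, so $f(x)>1$. Hence every rejected pair has $f(\mathbf1_I)=4$, and $f(x)\le2$. It follows that $f$ has coefficient 2 on a triple of $x$-sum exactly 1, and coefficient 0 elsewhere. Thus $n=5$, and $f$ rejects exactly the three pairs disjoint from some pair $J_f$ of $x$-sum 1.

If no form is special, at most five of the at least six pairs are rejected. Otherwise $n=5$, and there are three cases.

* Suppose $x_1>1/2$. Every $J_f$ contains 1. Rejecting the four pairs containing 1 takes four non-special forms, and the fifth form cannot reject the other six pairs.
* Suppose $x_1\le1/2$ and at most two coordinates equal $1/2$. Every $J_f$ is $\{1,2\}$, so at most $3+4<10$ pairs are rejected.
* Suppose $x_1=x_2=x_3=1/2$. Then $x_4<1/2$, so every $J_f$ lies in $\{1,2,3\}$. Rejecting the three pairs inside $\{1,2,3\}$ takes three non-special forms, and two more forms cannot reject the other seven pairs. ∎

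*Proof of Theorem 3.* Vertices of degree 1 can be coloured last. So assume that $G$ is its own core and has an edge. Then there are vertices $u,v$, possibly equal, such that $G$ is a union of at most five internally disjoint *threads*. A thread is a path or cycle with its ends in $\{u,v\}$ and its interior outside $\{u,v\}$. Assume $u\in A$, and use Section 2 with $p=m$ and $q=m+1$.

Choose a bijection $\pi:L(u)\to L(v)$ that fixes $L(u)\cap L(v)$ pointwise. The $2m+1$ *couples* $\{c,\pi(c)\}$ are pairwise disjoint. We shall take $Y$ to be a union of $m$ couples. Then $|\sigma_Y(u)|=d(u)$ and $|\sigma_Y(v)|=d(v)$, and $\xi$ is constant on each couple.

Regard each thread $P=v_0\dots v_\ell$ as a path, duplicating its end if it is a cycle. Then $f_P$ is a form with one variable per couple. A couple has one run containing $v_0$ and one containing $v_\ell$, possibly the same run. Its coefficient therefore lies in $\{0,\epsilon(v_0)\}+\{0,\epsilon(v_\ell)\}$, a set of three consecutive integers. Lemma 5, with all coordinates of $x$ equal to $m/(2m+1)$, gives $Y$ with $f_P(\xi)>-2$ for every thread.

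Colour $u$ and $v$ with $m$-subsets of $\sigma_Y(u)$ and $\sigma_Y(v)$. This is proper on a thread of length 1.

On a longer thread, flip all inner runs of negative gain, and call the resulting template $\sigma$. By (R1)–(R3) and integrality,
$$\sum_{i=1}^{\ell-1}\bigl(|\sigma(v_i)|-d(v_i)\bigr)\ge-1 .$$
Some interior vertex lies in $B$. This is clear if $\ell\ge3$, and if $\ell=2$ the interior vertex is adjacent to $u$. Hence $\sum_{i=1}^{\ell-1}|\sigma(v_i)|\ge(\ell-1)m$.

Apply Lemma 4 with all demands equal to $m$, taking $S$ and $\sigma_\ell$ to be the sets already chosen at the two ends. The bound in the lemma is 0, so the colouring extends to the thread. ∎

## 4. Colouring a tree close to a partition of the palette

We use the following result. It is the Main Partial Coloring Lemma of [8], rescaled to $[0,1]^n$, with its approximation parameter sent to zero by compactness.

**Theorem 6 (Lovett–Meka).** Let $f_1,\dots,f_N$ be linear forms on $\mathbb R^n$, and let $x\in[0,1]^n$. Suppose that $\lambda_i\ge0$ and $\sum_i e^{-\lambda_i^2/16}\le n/16$. Then some $x'\in[0,1]^n$ has at least $n/2$ coordinates in $\{0,1\}$ and satisfies $|f_i(x'-x)|\le\frac12\lambda_i\|f_i\|_2$ for all $i$.

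The usual iteration gives a version of Spencer's theorem in which earlier forms get better bounds.

**Lemma 7.** Let $f_1,\dots,f_N$ be linear forms with coefficients in $[-2,2]$, and let $x$ be a point of the unit cube. Then some $0$–$1$ vector $y$ satisfies $|f_i(y-x)|\le63(iN)^{1/4}$ for all $i$.

*Proof.* First move to a vertex of the polytope of points of the cube at which every $f_i$ has the same value as at $x$. At most $N$ coordinates remain fractional.

While $n\ge1$ coordinates are fractional, apply Theorem 6 to them with $\lambda_i=10(i/n)^{1/4}$. This is allowed because
$$\sum_{i\ge1}e^{-6.25\sqrt{i/n}}\le n\int_0^\infty e^{-6.25\sqrt z}\,dz=\frac{2n}{6.25^2}<\frac n{16}.$$
The step changes $f_i$ by at most $\lambda_i\sqrt n=10(in)^{1/4}$, and it at least halves $n$. The total change is at most $10(iN)^{1/4}/(1-2^{-1/4})\le63(iN)^{1/4}$. ∎

**Proposition 8.** There is an absolute constant $C_0$ with the following property. Let $T$ be a tree with lists of size $p+q$ and demands $d$ as in Section 2, and let $\emptyset\ne Z\subseteq V(T)$. Then there are an $(L,d)$-colouring $\psi$ of $T$ and a set $Y$ of colours such that
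$$|\psi(z)\setminus\sigma_Y(z)|\le C_0\sqrt{|Z|}\qquad\text{for all }z\in Z.$$

*Proof.* Root $T$ at a vertex $\rho\in Z$. If $u$ is an ancestor of $v$, write $(u,v]$ for the path from $u$ to $v$ with $u$ removed. Let $Z_0$ be the closure of $Z$ under lowest common ancestors, and put $k=|Z_0|\le2|Z|$.

**Step 1: a hierarchy of paths.** We construct sets $Z_0\supset Z_1\supset\cdots$, each containing $\rho$ and closed under lowest common ancestors, and ending with $\{\rho\}$. The construction is a form of tree contraction [11].

The *$j$-parent* of $v\in Z_j\setminus\{\rho\}$ is its nearest proper ancestor $u$ in $Z_j$. This makes $Z_j$ a rooted tree. We call $(u,v]$ a *$j$-segment*. There are $n_j=|Z_j|-1$ such segments. They are pairwise disjoint, because $Z_j$ is closed under lowest common ancestors.

If $n_j\ge1$, at least $n_j/2$ non-root vertices of the tree $Z_j$ have at most one child. Split these by the parity of their depth in $Z_j$, and let $R_j$ be the larger class. Then $|R_j|\ge n_j/4$, and no vertex of $R_j$ is the $j$-parent of another. Put $Z_{j+1}=Z_j\setminus R_j$. This set is closed under lowest common ancestors, since no vertex with two or more children was removed.

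Thus $n_j\le(3/4)^jk$. Every $(j+1)$-segment is either a $j$-segment or the concatenation of two $j$-segments. In the second case we call it *new*. Any two segments are nested or disjoint.

We shall need the following fact.

> (∗) If $u,v\in Z_j$ and $u$ is an ancestor of $v$, then $(u,v]$ can be partitioned into segments, using at most two $i$-segments for each $i\ge j$.

We prove this by downward induction on $j$. It is clear if $(u,v]$ is empty or is a single $j$-segment. Otherwise remove its first $j$-segment if $u\in R_j$, and its last $j$-segment if $v\in R_j$. What remains is $(u',v']$ with $u',v'\in Z_{j+1}$, and induction applies.

**Step 2: choosing $Y$.** Let $P$ be a new segment, formed from $P'$ and $P''$. Call an inner run of $P$ *central* if it is not an inner run of $P'$ or of $P''$. A central run contains one of the two adjacent vertices at which $P'$ and $P''$ meet. So each colour has at most one central run in $P$.

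Consider the following forms, all with coefficients in $[-2,2]$:

* at level $j$, the form $f_P$ for each $j$-segment $P$;
* at level $j\ge1$, the form $\sum_{(c,I)\text{ central in }P}\epsilon(I)\xi_c$ for each new $j$-segment $P$;
* at level 0, the form $\sum_{c\in L(z)}\xi_c$ for each $z\in Z_0$.

At most $9k(3/4)^j$ forms have level at least $j$. List the forms by decreasing level, and apply Lemma 7 with every coordinate of $x$ equal to $p/(p+q)$. We obtain $Y$ such that every form of level $j$ has absolute value at most $189\sqrt k\,(3/4)^{j/4}$ at $\xi$. Put
$$D_j=190\sqrt k\,(3/4)^{j/4},\qquad E_j=\sum_{i>j}D_i=O(D_j).$$
Whenever level $j$ contains a form, $k(3/4)^j\ge1$. So every form of level $j$ has absolute value at most $D_j-1$.

**Step 3: correcting the template.** Starting from $\sigma_Y$, make the following flips.

* In each 0-segment, flip all inner runs of negative gain.
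* In each new $j$-segment, flip at most $D_j$ central runs of negative gain, so that the total gain of its central runs becomes nonnegative. This is possible by (R2), (R3) and Step 2.

An inner run of a segment is an inner run of every larger segment containing it. It is considered for flipping only in the smallest segment in which it is inner. Hence the flips do not interfere with one another.

Call the resulting template $\sigma$. It is proper on every segment, though possibly not on $T$. By induction on the level, the inner runs of every segment have nonnegative total gain.

Let $x$ be an end of a $j$-segment. For $i\le j$, the vertex $x$ is also an end of the $i$-segment containing it, so no flip of level $i$ affects it. For $i>j$, it lies in at most one $i$-segment. Therefore
$$|\sigma(x)\,\triangle\,\sigma_Y(x)|\le E_j.\tag{2}$$
The root is never affected, so (2) holds in particular for all $x\in Z_j$.

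Write $x^-$ for the parent of $x$ in $T$, and define
$$\kappa(u,v]=\sum_{x\in(u,v]}\Bigl(d(x)-|\sigma(x)|+|\sigma(x)\cap\sigma(x^-)|\Bigr).$$
Let $P=(u,v]$ be a $j$-segment. Under $\sigma_Y$ its outer runs have total gain at least $-D_j$. By (2), at most $2E_j$ of them have been flipped. So (R1) and (R3) give
$$\sum_{x\in P}(d(x)-|\sigma(x)|)\le D_j+2E_j.$$
The term $|\sigma(x)\cap\sigma(x^-)|$ vanishes except at the first vertex of $P$. There it is at most $2E_j$, by (2) and the properness of $\sigma_Y$. Hence $\kappa(u,v]\le D_j+4E_j$.

Since $\kappa$ is additive along paths, (∗) gives
$$\kappa(u,v]\le2\sum_{j\ge0}(D_j+4E_j)=O(\sqrt k)\tag{3}$$
for all $u,v\in Z_0$ with $u$ an ancestor of $v$.

**Step 4: colouring.** For $z\in Z_0$ we have $|\sigma_Y(z)|-d(z)=\pm\sum_{c\in L(z)}\xi_c$. By Step 2 and (2), it follows that $d(z)-|\sigma(z)|\le D_0+E_0$.

Write $e(z)=|\psi(z)\setminus\sigma(z)|$. Choose $\psi(\rho)$ with $e(\rho)\le D_0+E_0$. Colour the 0-segments $(u,v]$ from the root downwards, using Lemma 4 with $S=\psi(u)$. If $x$ is the first vertex of the segment, then $|\psi(u)\cap\sigma(x)|\le e(u)+|\sigma(u)\cap\sigma(x)|$. The lemma therefore gives
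$$e(v)\le\max\{D_0+E_0,\ e(u)+\kappa(u,v]\}.$$
Iterating, $e(v)\le D_0+E_0+\max_u\kappa(u,v]$, where $u$ ranges over the ancestors of $v$ in $Z_0$, including $v$ itself. By (2) and (3), $|\psi(v)\setminus\sigma_Y(v)|=O(\sqrt k)$ for all $v\in Z_0$.

The coloured vertices form a subtree containing $\rho$. Colour the remaining vertices greedily downwards, which is possible because the lists have size $p+q$. ∎

## 5. The upper bounds

For $\ell\ge2$, call a graph *$\ell$-constructible* if it can be built from one vertex by repeatedly adding either a leaf or an *$\ell$-ear*. An $\ell$-ear is a path of length $\ell$ with two distinct old ends and new interior vertices.

An $\ell$-constructible graph is also $\ell'$-constructible for $2\le\ell'\le\ell$, since the first $\ell-\ell'$ new vertices of each ear can be added as leaves. The next lemma is a standard girth argument.

**Lemma 9.** Let $G$ be connected and let $\ell,r\ge2$. Then $G$ is $\ell$-constructible in each of these cases:

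* $G$ has cycle rank at most $r$ and girth at least $6\ell\log r$;
* $G$ is planar and has girth at least $5\ell$.

*Proof.* Use induction on the number of vertices. The claim is clear if $G$ is a single vertex, is a cycle, or has a leaf. Otherwise suppress all vertices of degree 2. This gives a multigraph $H$ of minimum degree at least 3. Loops and pairs of parallel edges count as cycles of $H$.

In the first case $H$ has at most $2r-2$ vertices. Put $k=\lceil\log 2r\rceil$. If $H$ had no cycle of length at most $2k$, a ball of radius $k$ would contain at least $2^k\ge2r$ vertices. So $H$ has a cycle of length at most $2k\le6\log r$. In the planar case, Euler's formula gives a cycle of length at most 5.

In both cases some edge of this cycle represents at least $\ell$ edges of $G$. So a cycle of $G$ contains a path of length $\ell$ whose interior vertices have degree 2. Deleting that interior leaves a connected graph, and induction applies. ∎

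**Proposition 10.** Let $G$ be a connected bipartite graph of cycle rank at most $r$, where $r\ge1$. Put $K=2\lceil C_0\sqrt{2r}\rceil$.

(a) $\tau(G)\le K$.

(b) If $t$ is a positive integer and $G$ is $(6\lceil K/t\rceil+2)$-constructible, then $\tau(G)\le t$.

*Proof.* Trees are coloured greedily, so assume $G$ has a cycle. For a spanning tree $T$, let $Z$ be the set of ends of edges outside $T$. Then $|Z|\le2r$. Proposition 8 gives a colouring $\psi$ of $T$ and a set $Y$ with
$$|\psi(z)\setminus\sigma_Y(z)|\le K/2\qquad(z\in Z).\tag{4}$$
Recall that $\sigma_Y$ is proper on all of $G$.

(a) Use any spanning tree and $p=q=m+K/2$. For $z\in Z$, replace $\psi(z)$ by $\psi(z)\cap\sigma_Y(z)$. The result is proper on $G$ and has at least $m$ colours at every vertex.

(b) Put $h=2\lceil K/t\rceil$, and fix a construction of $G$ with ears $v_0\dots v_{3h+2}$. Deleting the edge $v_hv_{h+1}$ from every ear leaves a spanning tree $T$. Use this tree with $p=m$ and $q=m+t$. By (4), $|\psi(x)\cap\psi(y)|\le K$ for every deleted edge $xy$.

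We build an $(L,m)$-colouring $\phi$ in the order of the construction, maintaining
$$e(x):=|\phi(x)\setminus\psi(x)|\le K.$$
Give the first vertex an $m$-subset of its $\psi$-set. A *step* from a coloured vertex $x$ to an uncoloured neighbour $y$ chooses an $m$-set $\phi(y)\subseteq L(y)\setminus\phi(x)$ with as many colours of $\psi(y)$ as possible. Then
$$e(y)\le\max\bigl\{0,\ e(x)+|\psi(x)\cap\psi(y)|-(|\psi(y)|-m)\bigr\}.$$
Along an edge of $T$ the error does not increase, and if $y\in B$ it drops by at least $t$ or becomes zero. So $h$ consecutive steps along $T$ reduce any error of at most $K$ to zero.

A new leaf is coloured by one step. A new ear is coloured as follows.

1. Step from $v_0$ to $v_h$. Then $e(v_h)=0$.
2. Step across the deleted edge. Then $e(v_{h+1})\le K$.
3. Continue to $v_{2h+1}$. Then $e(v_{2h+1})=0$.
4. Step backwards from $v_{3h+2}$ to $v_{2h+2}$. Then $e(v_{2h+2})=0$.

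The remaining edge $v_{2h+1}v_{2h+2}$ belongs to $T$, and $\phi\subseteq\psi$ at both its ends. So it is properly coloured. All new errors are at most $K$. ∎

*Proof of the upper bounds in Theorem 1.* We may assume $G$ is connected. Let $\lambda=6\log r$ in case (a) and $\lambda=5$ in case (b). Put $t=\lceil14\lambda K/g\rceil$.

If $t<K$, then $6\lceil K/t\rceil+2\le14K/t\le g/\lambda$. Lemma 9 and Proposition 10(b) then give $\tau(G)\le t$. Together with Proposition 10(a), this shows in all cases that
$$\tau(G)\le\min\bigl\{K,\ \lceil14\lambda K/g\rceil\bigr\}.$$
Since $K=O(\sqrt r)$, this is at most $\lceil c_2\Phi\rceil$ for a suitable constant $c_2$. ∎

## 6. The lower bounds

**Lemma 11.** Let $m\ge64$ and $N\ge50m$. There are $m$-subsets $W_1,\dots,W_N$ of $[2m]$ such that every $m$-subset $S$ of $[2m]$ satisfies
$$|W_i\cap S|\ge\frac m2+\frac{\sqrt m}{16}\tag{5}$$
for at least $N/8$ indices $i$.

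*Proof.* Choose the sets $W_i$ independently and uniformly, and fix $S$. The distribution of $|W_i\cap S|$ is symmetric about $m/2$. Each value $j$ has probability
$$\binom mj^2\Big/\binom{2m}m\le\frac{4^m/m}{4^m/(2\sqrt m)}=\frac2{\sqrt m}.$$
At most $\sqrt m/8+1\le\sqrt m/4$ integers lie within $\sqrt m/16$ of $m/2$. So (5) has probability at least $1/4$.

By Hoeffding's inequality, the probability that fewer than $N/8$ indices satisfy (5) is at most $e^{-N/32}$. Since $4^me^{-N/32}<1$, a union bound over $S$ finishes the proof. ∎

**Proposition 12.** Let $m$ be sufficiently large, and let $s\ge2$ and $t\ge1$ be integers with $st\le\sqrt m/1000$. There are bipartite graphs $G_1,G_2$ that are not $(2m+t,m)$-choosable, each with cycle rank $O(m)$ and $O(sm)$ vertices, such that

* $G_1$ is a generalized theta graph of girth $4s$;
* $G_2$ has girth $\Omega(s\log m)$.

All implied constants are absolute.

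*Proof.* Take pairwise disjoint colour sets $[2m],F,F',Q$ with $|F|=|F'|=m$ and $|Q|=t$. Put $U=[2m]\cup Q$. Both graphs consist of *branch vertices*, each with list $U$, joined by internally disjoint paths of length $2s$. In particular they are bipartite.

Suppose that $\phi$ is an $m$-fold colouring from the lists defined below. Put
$$\delta(u,v)=|\phi(u)\setminus\phi(v)|=\tfrac12|\phi(u)\triangle\phi(v)|.$$
We use two kinds of paths $u=v_0,\dots,v_{2s}=v$.

A *copying path* has all lists equal to $U$. The sets $\phi(v_i)$ and $\phi(v_{i+2})$ lie in the $(m+t)$-set $U\setminus\phi(v_{i+1})$, so $\delta(v_i,v_{i+2})\le t$. Hence
$$\delta(u,v)\le st.\tag{6}$$

A *test path* for an $m$-set $W\subseteq[2m]$ has lists
$$L(v_1)=W\cup F\cup Q,\qquad L(v_{2s-1})=W\cup F'\cup Q,$$
and $L(v_i)=F\cup F'\cup Q$ for $2\le i\le2s-2$. On its interior, each colour of $F\cup F'$ is used at most $s-1$ times, and each colour of $Q$ at most $s$ times. Therefore
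$$(2s-1)m\le2(s-1)m+st+|W\setminus\phi(u)|+|W\setminus\phi(v)|.$$
Equivalently, $|W\cap\phi(u)|+|W\cap\phi(v)|\le m+st$.

For a branch vertex $w$, let $S_w$ be an $m$-subset of $[2m]$ containing $\phi(w)\setminus Q$. Then $|S_w\setminus\phi(u)|\le t+\delta(w,u)$ for every $u$. So if the set $W$ of a test path from $u$ to $v$ satisfies (5) with $S=S_w$, then
$$\sqrt m/8\le st+2t+\delta(w,u)+\delta(w,v).\tag{7}$$

*The graph $G_1$.* Join two vertices $u,v$ by one copying path and by $50m$ test paths, one for each set from Lemma 11. Take $w=u$. Then (6) and (7) give $\sqrt m/8\le3st$, a contradiction.

*The graph $G_2$.* For every sufficiently large prime $q\equiv1\pmod4$, Lubotzky, Phillips and Sarnak [9] construct a connected 14-regular graph with $q(q^2-1)$ or $q(q^2-1)/2$ vertices, girth $\Omega(\log q)$, and second largest eigenvalue at most $2\sqrt{13}$. For large $x$ there is such a prime in $[x,2x]$. So we can choose one of these graphs, $H$, with $n$ vertices, where $200m\le n=O(m)$.

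Let $M$ be a maximal matching of $H$. Then $|M|\ge7n/27\ge n/4\ge50m$. Replace the edges of $M$ by test paths for the sets of Lemma 11 with $N=|M|$. Replace all other edges by copying paths. The resulting graph $G_2$ has the stated cycle rank, order and girth.

We first show that the sets $\phi(v)$ at branch vertices are close on average. This is the standard $\ell_1$ inequality for expanders, as in [7]. By the eigenvalue bound for cuts [1], each $X\subseteq V(H)$ is joined to its complement by at least
$$(14-2\sqrt{13})\,\frac{|X|(n-|X|)}n\ge\frac{6|X|(n-|X|)}n$$
edges. At most $\min\{|X|,n-|X|\}\le2|X|(n-|X|)/n$ of them belong to $M$. Apply this to $X=\{v\in V(H):c\in\phi(v)\}$, sum over all colours $c$, and use (6):
$$\frac4n\sum_{(w,v)\in V(H)^2}\delta(w,v)\le\sum_{uv\in E(H)\setminus M}2\delta(u,v)\le14nst.$$
So some branch vertex $w$ satisfies $\sum_{v\in V(H)}\delta(w,v)\le3.5\,nst$.

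At least $|M|/8\ge n/32$ edges of $M$ have test sets satisfying (5) with $S=S_w$. These edges are disjoint, so one of them, $uv$, has $\delta(w,u)+\delta(w,v)\le112st$. Now (7) gives $\sqrt m/8\le114st$, which contradicts $st\le\sqrt m/1000$. ∎

*Proof of the lower bounds in Theorem 1.* The theta graph with three paths of length $2g$ is planar and bipartite, has cycle rank 2, and is not 2-choosable [4]. It has $\tau\ge1$, which settles the case $\lceil c_1\Phi\rceil=1$.

Otherwise put $t=\lceil c_1\Phi\rceil-1$, so that $1\le t<c_1\Phi\le c_1\sqrt r$. If $c_1$ is small, this forces $r$ to be large. Choose $m=\Theta(r)$ so that the graphs of Proposition 12 have cycle rank at most $r$.

In case (a), choose $s\ge2$ with $s=O(\max\{1,g/\log r\})$ so that $G_2$ has girth at least $g$. In case (b), use $G_1$ with $s=g$. In both cases $s=O(\sqrt r/\Phi)$. Hence $st=O(c_1\sqrt m)$, with an implied constant independent of $c_1$.

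For sufficiently small $c_1$, Proposition 12 therefore applies. It gives a graph with $\tau\ge t+1=\lceil c_1\Phi\rceil$. ∎

## 7. Proof of Corollary 2

The thresholds in terms of cycle rank follow directly from Theorem 1.

For the upper bounds in terms of $n$, let $G$ be a connected bipartite graph with at most $n$ vertices, girth $g$, and cycle rank $r\ge1$. Put $\ell=\lfloor g/(12\log n)\rfloor$, or $\ell=\lfloor g/5\rfloor$ in the planar case. Suppose that $\ell\ge Cn^{1/3}$ for a large constant $C$.

Since $r\le n^2$, Lemma 9 shows that $G$ is $\ell$-constructible. The construction uses $r$ ears, each with $\ell-1$ new vertices. So
$$r\le2n/\ell\le2\ell^2/C^3.$$
For large $C$ this gives $\ell\ge6K+2$, with $K$ as in Proposition 10. Hence $\tau(G)\le1$.

For the lower bounds, apply Proposition 12 with $t=1$ and $s=\lfloor\sqrt m/1000\rfloor$. The graphs have $O(m^{3/2})$ vertices, so we can take $m=\Theta(n^{2/3})$ and have at most $n$ vertices. Then $G_1$ is planar with girth $\Omega(n^{1/3})$, and $G_2$ has girth $\Omega(n^{1/3}\log n)$. Neither is $(2m+1,m)$-choosable, so both have $ch_f^s>2$. ∎
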